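\documentclass[12pt]{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\cstar}{\ensuremath{\text{C}^{*}}-}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Ad}{Ad}
\newcommand{\bbC}{\mathbb C}
\newcommand{\bbT}{\mathbb T}
\newcommand{\sA}{\mathcal A}
\newcommand{\sB}{\mathcal B}
\newcommand{\sC}{\mathcal C}
\newcommand{\sD}{\mathcal D}
\newcommand{\sE}{\mathcal E}
\newcommand{\sF}{\mathcal F}
\newcommand{\sG}{\mathcal G}
\newcommand{\sH}{\mathcal H}
\newcommand{\sK}{\mathcal K}
\newcommand{\sL}{\mathcal L}
\newcommand{\sR}{\mathcal R}
\newcommand{\sZ}{\mathcal Z}
\newcommand{\one}{\mathbf 1}

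\begin{document}

\title{Distances to Bimodules over Regular Subalgebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We extend the spectral theorem for bimodules to an exact distance formula.
If $\sD\subseteq\sA$ is an amenable regular inclusion of \cstar algebras and
$\sD$ is nuclear, then the distance from an element of $\sA$ to any closed
$\sD$-bimodule is the supremum of the distances between their compressions to
finitely many pure states of $\sD$. The algebra $\sD$ need not be abelian, and
neither freeness nor gauge invariance is assumed. For $\sD$ abelian and $\sA$
separable we prove the converse: the formula holds iff it holds for each
bimodule up to some constant iff the orbit equivalence relation is hyperfinite
for every quasi-invariant measure. For non-abelian $\sD$ we show that
nuclearity cannot be dropped and that the converse is false.
\end{abstract}
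\maketitle

\section{Introduction}\label{s:intro}

A spectral theorem for bimodules reduces membership in a bimodule to
conditions at points. In this paper we compute the distance to a bimodule in
the same pointwise fashion. We obtain an exact formula for all closed
bimodules, in a setting where the diagonal may be any nuclear \cstar algebra
and the isotropy is unrestricted. For abelian diagonals in separable algebras
we then determine precisely when the formula is true.

Muhly and Solel~\cite{MS} showed that, for an amenable principal \'etale
groupoid, a closed bimodule over the diagonal is determined by the set on which
its elements are supported; see also~\cite{MQS}. This fails in the presence of
isotropy. For graph \cstar algebras, Hopenwasser, Peters and Power~\cite{HPP}
identified the bimodules for which it survives as the gauge invariant ones, and
Hopenwasser~\cite{Ho} did the same for higher rank graphs. Komura~\cite{Ko}
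studied submodules spanned by normalizers for effective groupoids. In the
principal case, amenability has been relaxed to various approximation
properties~\cite{BEFPR,AAK,LQH}. The closest results for non-abelian
coefficients are those of Cameron and Smith~\cite{CS} and of Kennedy and
Ursu~\cite{KU}. They describe bimodules, respectively intermediate algebras, in
crossed products under outerness conditions which play the role of freeness.
The bimodule theorems in these papers concern membership, not distance.

The points of a \cstar algebra $\sD$ are, for us, the minimal projections of
$\sD^{**}$. The formula in question is
\begin{equation}\label{e:main}
 \dist(a,\sB)=\sup_p\,\dist(pap,\,p\sB p),
\end{equation}
where $p$ runs over the finite sums of orthogonal minimal projections. For a
principal groupoid, each distance on the right is the least norm of a
completion of a partially specified finite matrix. In general, the vanishing of
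the right side says that $paq$ lies in the closure of $p\sB q$ for all points
$p$ and $q$. Thus~\eqref{e:main} contains a spectral theorem for arbitrary
closed bimodules.

Section~\ref{s:prelim} sets up the notation. In section~\ref{s:amen} we define
amenability for a regular inclusion and verify it for gradings over amenable
groups, for saturated Fell bundles over amenable \'etale groupoids, and for
abelian subalgebras with a measure hyperfinite orbit relation. In
section~\ref{s:df1} we prove~\eqref{e:main} for every amenable regular
inclusion of a nuclear algebra. No conditional expectation or separability is
needed. Section~\ref{s:graph} makes the formula explicit for graph
\cstar algebras and recovers the theorem of~\cite{HPP}.

The converse occupies sections~\ref{s:sparse} and~\ref{s:df2}. When $\sD$ is
abelian, $\sA$ is separable and the orbit relation is not measure hyperfinite,
we construct a bimodule in $\sA$ for which no multiple of the right side
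of~\eqref{e:main} dominates the left side. So the amenability hypothesis of
Muhly and Solel, although not necessary for their theorem, is necessary and
sufficient for its quantitative form. In section~\ref{s:nonabelian} we examine
the hypotheses when $\sD$ is not abelian.

Several ingredients have antecedents. For commutative $\sA$,
formula~\eqref{e:main} is a classical theorem of Stone--Weierstrass type;
see~\cite{Mac}. For abelian $\sD$, the spaces $p\sA q$ are the isotropy modules
of Exel and Pitts~\cite{EP}. For ideals, determination by isotropy belongs to
the theory around the Effros--Hahn conjecture; see~\cite{GR} and, for amenable
\'etale groupoids, \cite{GH}. The splitting into a row part and a column part
in section~\ref{s:df2} is suggested by the characterizations of amenable groups
through Littlewood functions~\cite{Wy,Pi}.

\section{Preliminaries}\label{s:prelim}

Throughout, $\sD\subseteq\sA$ are \cstar algebras and $\sD$ contains an
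approximate unit for $\sA$. Square brackets around a set denote its norm closed
linear span. A \emph{bimodule} is a norm closed $\sD$-bimodule in $\sA$, and a
\emph{slice} is a bimodule $M$ with $M^*M\cup MM^*\subseteq\sD$. If $L$ and $M$
are slices, then so are $M^*$ and $[LM]$; we write $LM$ for the latter. The
inclusion is \emph{regular} if the slices span a dense subspace of $\sA$. This
is the usual notion, since the elements of slices are exactly the normalizers
of $\sD$. Standard facts on nuclearity and completely positive maps can be
found in~\cite{BO}.

We let $\sA$ act on $\sH$ by its universal representation. Then
$\sA^{**}=\sA''$ and $\sD^{**}=\sD''$, and $\sZ=\sD'\cap\sD''$ is the center of
$\sD^{**}$. For a slice $M$, let $z_M\in\sZ$ be the projection onto
$[M\sH]=[MM^*\sH]$. A projection in $\sD^{**}$ has \emph{finite rank} if it is
a finite sum of orthogonal minimal projections of $\sD^{**}$. These projections
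form an upward directed set.

\begin{definition}
The \emph{fibers} of a bimodule $\sB$ are the spaces $[p\sB q]$, for minimal
projections $p,q\in\sD^{**}$. We say that $\sB$ is \emph{determined by its
fibers} if it contains every $a\in\sA$ such that $paq\in[p\sB q]$ for all such
$p,q$. For $a\in\sA$, put
\[
 \beta(a,\sB)=\sup\{\dist(pap,p\sB p)\mid
 p\in\sD^{**}\text{ is a finite rank projection}\}.
\]
\end{definition}

Clearly $\beta(a,\sB)\le\dist(a,\sB)$, and $\dist(pap,p\sB p)$ increases with
$p$. If $p=\sum p_i$ with the $p_i$ minimal, Kadison's transitivity theorem
gives $d_i\in\sD$ with $d_ip=p_i$. Then $pd_i^*bd_jp=p_ibp_j$, so
\begin{equation}\label{e:entries}
 [p\sB p]=\sum_{i,j}\,[p_i\sB p_j].
\end{equation}
Hence a bimodule which satisfies~\eqref{e:main} for all $a$ is determined by
its fibers.

We shall need to translate intertwiners by slices. If $\rho$ is a
representation on $\sK$, an operator $T\colon\sH\to\sK$ \emph{intertwines} a
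subset of the domain of $\rho$ when $\rho(c)T=Tc$ for all $c$ in that subset.

\begin{lemma}\label{l:translate}
Let $\rho$ be a representation of $\sA$, let $S$ and $T$ intertwine $\sD$, and
let $L$ and $M$ be slices. There is a unique operator $M\cdot T$ which vanishes
on $(1-z_M)\sH$ and satisfies $(M\cdot T)n=\rho(n)T$ for $n\in M$. It
intertwines $\sD$. For the identity representation and $Y\in\sD'$, write
$\theta_M(Y)=M\cdot Y$. Then:
\begin{enumerate}
\item $(M\cdot S)^*(M\cdot T)=\theta_M(S^*T)$ and
 $M\cdot(TY)=(M\cdot T)\theta_M(Y)$.
\item $\theta_M$ is a $*$-endomorphism of $\sD'$ with $\theta_M(1)=z_M$. For
 $n\in M$ we have $nY=\theta_M(Y)n$ and $Yn=n\theta_{M^*}(Y)$.
\item $L\cdot(M\cdot T)=(LM)\cdot T$, and $I\cdot T=Tz_I$ for each ideal $I$
 of $\sD$.
\item If $\rho$ is a representation of $C^*(\sA,\sD')$ and $T$ also intertwines
 $\sD'$, then so does $M\cdot T$. In particular, $\theta_M(\sZ)\subseteq\sZ$.
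\end{enumerate}
\end{lemma}

\begin{proof}
For $n_i\in M$, the operator $T^*T\in\sD'$ commutes with the entries of the
positive matrix $(n_i^*n_j)$. Therefore
$\|\sum\rho(n_i)T\xi_i\|\le\|T\|\,\|\sum n_i\xi_i\|$, and $M\cdot T$ exists.
The intertwining property and (1) are checked on the vectors $n\xi$. Assertion
(2) follows, its last identity by taking adjoints. By (1),
$L\cdot(M\cdot T)$ vanishes on the kernel of $\theta_L(z_M)=z_{LM}$. It agrees
with $(LM)\cdot T$ on the vectors $lm\xi$, which proves the first half of (3);
the second half is immediate. For (4), note that $Y\in\sD'$ commutes with
$z_M$ and that
\[
 \rho(Y)(M\cdot T)n=\rho(n\theta_{M^*}(Y))T
 =(M\cdot T)n\theta_{M^*}(Y)=(M\cdot T)Yn. \qedhere
\]
\end{proof}

For slices $M$ and $N$, let $e(M,N)$ be the projection onto the closed span of
the ranges of the operators in $[\sD'M]\cap[\sD'N]$. This intersection is a
left module over $\sD$ and $\sD'$, so $e(M,N)\in\sZ$. In the situation of (4)
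we have $(M\cdot T)c=\rho(c)T$ for $c\in[\sD'M]$, and therefore
\begin{equation}\label{e:agree}
 (M\cdot T)\,e(M,N)=(N\cdot T)\,e(M,N).
\end{equation}

Suppose now that the inclusion is regular and $\sD=C_0(X)$. The minimal
projections $p_x$ are indexed by $x\in X$, and we put $p_F=\sum_{x\in F}p_x$.
Each slice $M$ determines a homeomorphism $\alpha_M$ between open subsets of
$X$, with $nf=(f\circ\alpha_M^{-1})n$ for $n\in M$ and bounded Borel $f$;
see~\cite{Ku}. The \emph{orbit relation}
\[
 \sR=\{(x,y)\mid p_x\sA p_y\ne0\}
\]
is the union of the graphs $\{(\alpha_M(y),y)\}$. For the algebra of an \'etale
groupoid, its classes are the orbits in the unit space. If $n$ lies in a slice
and $p_xnp_y\ne0$, then $p_xnp_y=np_y$ is $(n^*n)(y)^{1/2}$ times a partial
isometry from $p_y$ to $p_x$.

When $\sA$ is separable, countably many slices span a dense subspace, so $\sR$
is a countable Borel equivalence relation. Call an equivalence relation
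\emph{finite} if its classes are finite. We say that $\sR$ is
\emph{hyperfinite for} a quasi-invariant probability measure $\mu$ if, off an
invariant null set, it is an increasing union of finite Borel equivalence
relations. It is \emph{measure hyperfinite} if this holds for every such $\mu$.

\section{Amenable Inclusions}\label{s:amen}

The following definition is Reiter's condition with coefficients in $\sZ$. It
is modelled on the amenable actions of Anantharaman-Delaroche~\cite{AD}. One
should regard the $g_i$ as a measure on the set of slices, and the $h_{ij}$ as
a matching of most of this measure with its translate by $L$. Two slices are
identified wherever they differ by operators commuting with $\sD$.

\begin{definition}\label{d:amen}
A regular inclusion is \emph{amenable} if there is a family $\sL$ of slices,
spanning a dense subspace of $\sA$, with the following property. Given a finite
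set $\sL_0\subseteq\sL$, a normal state $\omega$ of $\sZ$ and $\epsilon>0$,
there are finitely many slices $M_i$ and positive elements $g_i\in\sZ z_{M_i}$
with $\sum g_i\le1$ such that, for each $L\in\sL_0$, there are positive
elements $h_{ij}\in\sZ\,e(M_i,LM_j)$ with
\[
 \sum_jh_{ij}\le g_i,\qquad \sum_ih_{ij}\le\theta_L(g_j),\qquad
 \sum_{i,j}\omega(h_{ij})>\omega(z_L)-\epsilon .
\]
\end{definition}

\begin{proposition}\label{p:examples}
The inclusion $\sD\subseteq\sA$ is regular and amenable in each of the
following cases.
\begin{enumerate}
\item $\sA$ is the closed span of closed subspaces $\sA_t$, indexed by an
 amenable discrete group, with $\sA_s\sA_t\subseteq\sA_{st}$,
 $\sA_t^*=\sA_{t^{-1}}$ and $\sA_e=\sD$.
\item $\sA$ is a quotient of the \cstar algebra of a saturated Fell bundle over
 an amenable Hausdorff \'etale groupoid $\sG$, and $\sD$ is the image of the
 algebra of sections over the unit space $X$.
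\item $\sA$ is separable, $\sD=C_0(X)$ is regular in $\sA$, and $\sR$ is measure
 hyperfinite.
\end{enumerate}
\end{proposition}

\begin{proof}
In case (1), let $\sL=\{\sA_t\}$ and $z_t=z_{\sA_t}$. The inclusions
$\sA_t\sA_t^*\sA_{ts}\subseteq\sA_t\sA_s\subseteq\sA_{ts}$ give
$\theta_{\sA_t}(z_s)=z_{\sA_t\sA_s}=z_tz_{ts}$. List the subgroup generated by
the indices of $\sL_0$ as $t_1,t_2,\dots$, and let $F$ be a F\o lner set in it.
For $s\in F$, put
\[
 M_{s,n}=\sA_{st_n},\qquad g_{s,n}=|F|^{-1}z_{st_n}\prod_{l<n}(1-z_{st_l}).
\]
Since $z_e=1$, only finitely many $g_{s,n}$ are non-zero, and
$\sum_ng_{s,n}=|F|^{-1}$. For $L=\sA_t$ and $s\in F\cap t^{-1}F$, put
\[
 h_{(ts,n),(s,n)}=z_tg_{ts,n}=\theta_L(g_{s,n}),
\]
and let the other $h$ be zero. This element is supported by $z_{LM_{s,n}}$,
which is at most $e(M_{ts,n},LM_{s,n})$ because $LM_{s,n}\subseteq M_{ts,n}$.
The sum of all the $h$ is $z_t|F\cap t^{-1}F|/|F|$. This proves (1).

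We treat (2) and (3) together, taking $\sG=\sR$ in case (3). In case (2), let
$\sL$ consist of the slices given by the sections over the open bisections. In
case (3), let $\sL$ consist of all slices, and attach to each the bisection
given by its graph. In both cases bounded Borel functions on $X$ define
elements of $\sZ$, and products of slices correspond to products of bisections.
If $M$ has bisection $U$, then $z_M=1_{r(U)}$ and $\theta_M$ translates
functions by $U$.

If $N$ has bisection $U'$ and $W=r(U\cap U')$, then $e(M,N)\ge1_W$. In case (2)
this holds because $M\cap N$ contains the slice over $U\cap U'$. In case (3),
the operators $1_Wmn^*$, for $m\in M$ and $n\in N$, commute with $\sD$. Hence
$1_WMN^*N\subseteq[\sD'M]\cap[\sD'N]$, and the ranges of the operators on the
left span $1_W\sH$.

The state $\omega$ gives a Radon measure on $X$. There is a net of Borel
functions $\phi\ge0$ on $\sG$, each vanishing off finitely many of our
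bisections, such that $\sum_{r(\gamma)=x}\phi(\gamma)\le1$ and, for each of our
bisections $U$, the function
\[
 r(\lambda)\mapsto\sum_{r(\gamma)=r(\lambda)}
 \min\{\phi(\gamma),\phi(\lambda^{-1}\gamma)\},\qquad\lambda\in U,
\]
tends to $1$ in $\omega$-measure on $r(U)$. In case (2) this follows from the
Reiter form of amenability~\cite[Section~2.2]{ADR}. In case (3), take a
quasi-invariant $\mu\gg\omega$ and finite relations $\sR_n$ which increase to
$\sR$ almost everywhere. Let $\phi_n(x,\cdot)$ be uniform on the $\sR_n$-class
of $x$, and cut $\phi_n$ down to finitely many graphs, losing mass at most
$1/n$ on $\mu$-average.

Partition the set where $\phi\neq0$ into finitely many Borel sets $E_i$, each
inside the bisection of a slice $M_i\in\sL$. Put
$g_i(r(\gamma))=\phi(\gamma)$ for $\gamma\in E_i$. If $L$ has bisection $U$,
put $h_{ij}(r(\lambda))=\min\{\phi(\gamma),\phi(\lambda^{-1}\gamma)\}$ whenever
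$\lambda\in U$, $\gamma\in E_i$ and $\lambda^{-1}\gamma\in E_j$. Extended by
zero, these functions satisfy Definition~\ref{d:amen} when $\phi$ is far enough
along the net.
\end{proof}

\section{The Distance Formula -- Part I}\label{s:df1}

\begin{theorem}[Distance Formula]\label{t:main}
Let $\sD\subseteq\sA$ be an amenable regular inclusion with $\sD$ nuclear. Then
$\dist(a,\sB)=\beta(a,\sB)$ for every bimodule $\sB$ and every $a\in\sA$. In
particular, every bimodule is determined by its fibers.
\end{theorem}

The plan is to turn the distance into a norm in the larger algebra
$\sE=C^*(\sA,\sD')$, and then to find a convenient faithful representation of
$\sE$. Put $\sC=C^*(\sD,\sD')$, so that $\sC'=\sZ$. For a regular inclusion,
Lemma~\ref{l:translate}(2) gives $\sE=[\sD'+\sD'\sA]$. We need three lemmas.
The first is a familiar reflexivity argument; compare~\cite{Mag}.

\begin{lemma}\label{l:separate}
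Given $a$ and $\sB$, there are projections $Y_1,Y_2\in\sD'$ with
$Y_1\sB Y_2=0$ and $\|Y_1aY_2\|=\dist(a,\sB)$.
\end{lemma}

\begin{proof}
We may assume that $a\notin\sB$. Take a functional of norm one which vanishes
on $\sB$ and has the value $\dist(a,\sB)$ at $a$. It has the form
$\langle\,\cdot\,\xi_2,\xi_1\rangle$ for unit vectors $\xi_i\in\sH$. Let $Y_i$
be the projection onto $[\sD\xi_i]$.
\end{proof}

The second lemma is where amenability is used. It is related to the ideal
intersection property which Svensson and Tomiyama~\cite{ST} proved for
commutants in crossed products by $\mathbb Z$.

\begin{lemma}\label{l:detect}
For an amenable regular inclusion, every representation of $\sE$ which is
faithful on $\sC$ is faithful.
\end{lemma}

\begin{proof}
Let $J$ be the kernel. Since $\sC$ embeds in $\sE/J$, Arveson's extension
theorem gives a unital completely positive map $\Phi\colon\sE\to B(\sH)$ which
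vanishes on $J$ and is the identity on $\sC$. Any such map has a Stinespring
dilation $\Phi=V^*\rho(\cdot)V$ with $\rho(J)=0$. The isometry $V$ intertwines
$\sC$, because $\Phi$ is multiplicative there. By Lemma~\ref{l:translate}, each
$V_M=M\cdot V$ intertwines $\sC$. Thus $c_M=V^*V_M$ is a contraction in
$\sZ z_M$, and
\begin{equation}\label{e:mult}
 \Phi(Yn)=Yc_Mn\qquad(Y\in\sD',\ n\in M).
\end{equation}

It follows that $\Phi(\sE)\subseteq\sE$ and $\Phi^k(Yn)=Yc_M^kn$. A
point-weak$^*$ cluster point of the averages $(\Phi+\dots+\Phi^k)/k$ again
vanishes on $J$ and fixes $\sC$. It satisfies~\eqref{e:mult} with $c_M$
replaced by its spectral projection for $\{1\}$. Passing to this map, we may
assume that every $c_M$ is a projection. Lemma~\ref{l:translate} gives
\[
 \theta_M(c_{M^*N})=V_M^*\bigl((MM^*)\cdot V_N\bigr)=V_M^*V_Nz_M=V_M^*V_N,
\]
so every $V_M^*V_N$ is a projection in $\sZ$. Also $V_M^*V_M=z_M$.

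Let $M_i$ and $g_i$ be as in Definition~\ref{d:amen}. By adding the slice
$\sD$, with weight $1-\sum g_i$, we may assume that $\sum g_i=1$. Put
\[
 t_i=\sum_jg_jV_{M_i}^*V_{M_j}\ge g_i,\qquad
 W=\sum_iV_{M_i}\,g_it_i^{-1/2}.
\]
Here we use the continuous function $gt^{-1/2}$ on $\{0\le g\le t\}$, with
value $0$ at the origin. By Lemma~\ref{l:translate}, $L\cdot W$ is given by the
same formulas with $LM_i$ and $\theta_L(g_i)$ in place of $M_i$ and $g_i$.

Fix a character $\chi$ of $\sZ$. Give the intertwiners of $\sC$ the semi-inner
product $\chi(S^*T)$, and divide out the null vectors. All inner products among
the $V_M$ are $0$ or $1$. Their distinct non-zero images $v$ therefore form an
orthonormal set. Let $g(v)$ be the sum of the $\chi(g_i)$ for which $V_{M_i}$
has image $v$. Let $g'(v)$ be the sum of the $\chi(\theta_L(g_j))$ for which
$V_{LM_j}$ has image $v$. The images of $W$ and $L\cdot W$ are then
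\[
 \sum_vg(v)^{1/2}v\quad\text{and}\quad\sum_vg'(v)^{1/2}v .
\]
If $\chi(h_{ij})>0$, then $V_{M_i}$ and $V_{LM_j}$ have the same non-zero
image, by~\eqref{e:agree}. Hence
\[
 \sum_{i,j}\chi(h_{ij})\le\sum_v\min\{g(v),g'(v)\}\le\chi(W^*(L\cdot W)).
\]
As $\chi$ is arbitrary, $W$ is an isometry and
$\sum h_{ij}\le W^*(L\cdot W)\le z_L$ for $L\in\sL_0$.

Letting $\sL_0$, $\omega$ and $\epsilon$ vary, we obtain a net of isometries
$W$ intertwining $\sC$ such that $W^*(L\cdot W)\to z_L$ weak$^*$ for each
$L\in\sL$. For $Y\in\sD'$ and $n\in L$ we have $W^*\rho(Y)W=Y$ and
\[
 W^*\rho(Yn)W=YW^*(L\cdot W)n\to Yn .
\]
By density, $W^*\rho(c)W\to c$ weak$^*$ for all $c\in\sE$. Since $\rho(J)=0$,
we conclude that $J=0$.
\end{proof}

The third lemma is where nuclearity is used. Put $\sD^1=\sD+\bbC1$. Call a
representation of $\sC$ or $\sE$ \emph{atomic} if its restriction to $\sD^1$ is
a direct sum of irreducible representations.

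\begin{lemma}\label{l:atomic}
For a regular inclusion with $\sD$ nuclear, $\sE$ has an atomic representation
which is faithful on $\sC$.
\end{lemma}

\begin{proof}
Let $\tau$ be an irreducible representation of $\sC$. Then $\tau(\sD^1)''$ is a
factor, so multiplication is injective on the algebraic tensor product of
$\tau(\sD^1)$ and $\tau(\sD')$. Since $\tau(\sD^1)$ is nuclear,
$\tau(\sC)\cong\tau(\sD^1)\otimes_{\min}\tau(\sD')$. On this algebra the
representations $\pi\otimes\mathrm{id}$, with $\pi$ irreducible, are jointly
faithful. Summing over $\pi$ and $\tau$ gives a faithful atomic representation
of $\sC$.

Extend it to a representation $\rho$ of $\sE$ on a larger space. Let $\sK_a$ be
the closed span of all subspaces on which $\rho(\sD^1)$ acts irreducibly. This
contains the original space and is invariant under $\rho(\sD')$. It remains to
show that it is invariant under each slice $M$, for then we can restrict $\rho$
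to $\sK_a$. Let $\sK_1$ be an irreducible subspace, and let $\sK_2$ be a
non-zero closed $\rho(\sD^1)$-invariant subspace of $[\rho(M)\sK_1]$. Then
$[\rho(M^*)\sK_2]$ is a non-zero invariant subspace of $\sK_1$, so it equals
$\sK_1$. Therefore $[\rho(M)\sK_1]=[\rho(MM^*)\sK_2]\subseteq\sK_2$. Thus
$[\rho(M)\sK_1]$ is zero or irreducible.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:main}]
By Lemmas~\ref{l:detect} and~\ref{l:atomic}, $\sE$ has a faithful atomic
representation $\rho$ on a space $\sK$. Let $\bar\rho$ be the normal extension
of $\rho|_{\sA}$ to $\sA^{**}$. As $p$ runs over the finite rank projections of
$\sD^{**}$, the projections $\bar\rho(p)$ commute with $\rho(\sD')$ and
increase to the projection onto $[\rho(\sD)\sK]=[\rho(\sA)\sK]$. With $Y_1,Y_2$
as in Lemma~\ref{l:separate}, it follows that
\[
 \dist(a,\sB)=\|\rho(Y_1aY_2)\|=\sup_p\|\rho(Y_1)\bar\rho(pap)\rho(Y_2)\|.
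\]
For fixed $p$, the operator on the right is unchanged when $a$ is replaced by
$a-b$ with $b\in\sB$. Its norm is therefore at most $\dist(pap,p\sB p)$.
\end{proof}

\section{Graph \cstar algebras}\label{s:graph}

Let $G$ be a range finite graph with no sources, with the conventions
of~\cite{HPP}. Let $X$ be its infinite path space, $\sA=C^*(G)$ and
$\sD=C_0(X)$. The path groupoid is amenable (see~\cite[Section~5]{HPP}), so
Theorem~\ref{t:main} applies.

For $z\in\bbT$, represent $\sA$ on $\ell^2(X)$ by
$\pi_z(S_e)\delta_x=z\delta_{ex}$, with value $0$ when $ex$ is not a path. Put
$a_{xy}(z)=\langle\pi_z(a)\delta_y,\delta_x\rangle$. This is the continuous
function on $\bbT$ whose Fourier coefficients are the values $a(x,k,y)$ of $a$
on the groupoid. For a bimodule $\sB$, let $\sB_{xy}$ be the closure of
$\{b_{xy}\mid b\in\sB\}$ in $C(\bbT)$.

\begin{corollary}\label{c:graph}
For every bimodule $\sB\subseteq C^*(G)$ and every $a\in C^*(G)$,
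\[
 \dist(a,\sB)=\sup_{F\subseteq X\text{ finite}}\ \inf_{f_{xy}\in\sB_{xy}}\
 \max_{z\in\bbT}\,\bigl\|\bigl(a_{xy}(z)-f_{xy}(z)\bigr)_{x,y\in F}\bigr\| .
\]
\end{corollary}

\begin{proof}
A non-zero element $p_xS_\alpha S_\beta^*p_y$ depends only on
$(x,|\alpha|-|\beta|,y)$, and these elements multiply as in the groupoid. So
$[p_F\sA p_F]$ is a \cstar algebra with a gauge action, whose fixed point
algebra is spanned by the matrix units of degree zero. The map
$p_Fap_F\mapsto(a_{xy})_{x,y\in F}$ is contractive, since the normal extension
of $\pi_z$ sends $p_F$ to the projection onto $\ell^2(F)$. It extends to an
equivariant $*$-homomorphism into $C(\bbT,M_F)$ which is injective on the fixed
point algebra, and hence isometric. Now use Theorem~\ref{t:main}
and~\eqref{e:entries}.
\end{proof}

Suppose that $\sB$ is gauge invariant, with spectrum $\sigma(\sB)$. Then
$\sB_{xy}$ is rotation invariant, so it is spanned by the $z^k$ with
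$(x,k,y)\in\sigma(\sB)$. The same spaces arise from the bimodule of all
elements supported on $\sigma(\sB)$, and from the bimodule generated by the
$S_\alpha S_\beta^*$ supported there. By the corollary, the three bimodules
coincide. This is the non-trivial part of~\cite[Theorem~6.3]{HPP}.

Theorem~\ref{t:main} applies equally to bimodules over the AF core of $C^*(G)$.
More generally, by Proposition~\ref{p:examples}(1), it applies to bimodules
over the fixed point algebra of any action of a compact abelian group on a
nuclear \cstar algebra. This includes the core of every nuclear Cuntz--Pimsner
algebra.

\section{Sparse Kernels}\label{s:sparse}

In this section $\sR$ is a countable Borel equivalence relation on a standard
Borel space $X$. We extract from the failure of hyperfiniteness a weighted
graph which has substantial mass although its finite subgraphs are very thin.
The exhaustion arguments are in the spirit of~\cite{CFW,Kai}.

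\begin{definition}\label{d:sparse}
Let $0<\epsilon<1$. An \emph{$\epsilon$-sparse kernel} consists of a Borel set
$V\subseteq X$, a measure $m$ on $V$ with $m(V)\le1$, and a Borel function
$P\colon V\times V\to[0,\epsilon]$, vanishing off $\sR$ and on the diagonal,
with the following properties.
\begin{enumerate}
\item $P(x,y)>0$ if, and only if, $P(y,x)>0$. We then call $x$ and $y$
 \emph{neighbors}. Each point has finitely many neighbors.
\item The measure $\nu$ given by $\int f\,d\nu=\int\sum_yP(x,y)f(x,y)\,dm(x)$
 is invariant under $(x,y)\mapsto(y,x)$ and has total mass in $[1/3,1]$.
\item Each non-empty finite set $F\subseteq V$ contains a point $x$ with
 $\sum_{y\in F}P(x,y)\le\epsilon$.
\item There are disjoint finite sets $\Omega_x$, $x\in V$, with $\Omega_x$ in
 the class of $x$, and probability measures $\pi_x$ on them. For each $x$ there
 are pairwise independent events $S_{xy}\subseteq\Omega_x$, indexed by the
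 neighbors of $x$, whose probabilities $s_{xy}\le1/2$ satisfy
 \[
  4s_{xy}(1-s_{xy})=P(x,y)/\max\{P(x,y),P(y,x)\}.
 \]
 All these data are Borel.
\end{enumerate}
\end{definition}

We use the following standard facts; see~\cite{FM,KM}. The relation $\sR$ is a
countable union of graphs of Borel involutions. Hyperfiniteness for a given
measure passes to increasing unions. Every Borel family of non-empty finite
subsets of classes has a maximal disjoint subfamily which is
Borel~\cite[Lemma~7.3]{KM}. Finally, call the image of a Borel injection with
graph in $\sR$ a \emph{copy} of its domain. For an ergodic non-atomic
quasi-invariant probability measure $\mu$, one of the following holds modulo
null sets.
\begin{itemize}
\item[I.] $\mu$ is equivalent to an invariant probability measure, which we
 then take as $\mu$. A set of measure at most $1/N$ has $N$ disjoint copies.
\item[II.] $X$ has infinitely many disjoint copies.
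\end{itemize}

\begin{proposition}\label{p:sparse}
If $\sR$ is not hyperfinite for some ergodic quasi-invariant probability
measure $\mu$, then it has an $\epsilon$-sparse kernel for every
$\epsilon\in(0,1)$.
\end{proposition}

\begin{proof}
The measure $\mu$ is non-atomic. We discard invariant null sets freely, and we
put $\delta=\epsilon/100$.

Write $\sR$ as the union of the graphs of involutions $\tau_1,\tau_2,\dots$. In
case~I, subdivide them so that each moves a set of measure at most $1/4$. Let
$\sR_k$ be generated by $\tau_1,\dots,\tau_k$, and fix the least $k$ for which
$\sR_k$ is not hyperfinite. Let $E$ be the set of pairs $(x,\tau_ix)$ with
$i\le k$ and $\tau_ix\ne x$. Give $E$ the finite symmetric measure
\[
 \int f\,d\lambda=\frac12\int\sum_{y:(x,y)\in E}
 \bigl(f(x,y)+f(y,x)\bigr)\,d\mu(x).
\]
Let $\kappa$ be the infimum of $\lambda(E\setminus\sF)$ over the finite Borel
equivalence relations $\sF\subseteq\sR$. Then $\kappa>0$. Otherwise we could
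choose $\sF_l$ with $\lambda(E\setminus\sF_l)<2^{-l}$, and the relations
$\sR_k\cap\bigcap_{l\ge n}\sF_l$ would increase to $\sR_k$ almost everywhere.
In case~I we also have $\kappa\le1/4$, because $\sR_{k-1}$ is hyperfinite.

Choose $\sF$ so that $E'=E\setminus\sF$ satisfies
$\lambda(E')<(1+\delta)\kappa$. By breaking the very large classes into
singletons, we may assume that the classes of $\sF$ have bounded size. Every
finite Borel equivalence relation $\sF'$ between $\sF$ and $\sR$ satisfies
\begin{equation}\label{e:optimal}
 \lambda(E'\cap\sF')\le\lambda(E')-\kappa\le\delta\lambda(E').
\end{equation}

We next contract certain disjoint finite sets, called \emph{cells}. Each cell
will be a union of $\sF$-classes inside one $\sR$-class, and the cells will
cover the endpoints of $E'$. Let $V_0$ be a Borel set containing one point of
each cell, and let $\lambda_0$ be the image of $\lambda|_{E'}$ on
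$V_0\times V_0$.

In case~II, the cells are the $\sF$-classes at which some edge of $E'$ starts.
Put $\nu_0=\lambda_0/\lambda(E')$. Let $m$ be its first marginal and $P$ its
disintegration. Since $\nu_0$ is symmetric, we may set $P(x,y)=0$ wherever
$P(y,x)=0$.

In case~I, choose a power of two, $N$, such that at most $N/2$ edges of $E'$
start in any $\sF$-class. Consider the finite unions of $\sF$-classes, inside
one $\sR$-class, at which at least $N/2$ and fewer than $N$ edges of $E'$
start. The cells are a maximal disjoint Borel family of such unions. By
maximality, in each $\sR$-class fewer than $N/2$ edges of $E'$ start outside
the cells. A Borel set which meets each class in a finite set is null, so we
may assume that there are no such edges. By invariance of $\mu$,
\begin{equation}\label{e:room}
 \lambda(E')\le N\mu(V_0)\le2\lambda(E')\le1 .
\end{equation}
Put $m=\mu|_{V_0}/\mu(V_0)$. For $x\ne y$, let $NP(x,y)$ be the number of edges
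of $E'$ from the cell of $x$ to the cell of $y$, and put $P(x,x)=0$. The
associated measure $\nu_0$ is $\lambda_0/(N\mu(V_0))$ with its diagonal part
removed.

In both cases $\nu_0$ is symmetric, $\sum_yP(x,y)\le1$, and condition (1)
holds. By~\eqref{e:optimal} and~\eqref{e:room}, $\nu_0$ has mass at least
$1/2-\delta$, and
\begin{equation}\label{e:thin}
 \nu_0(\sF')\le\delta\quad\text{for each finite Borel equivalence relation }
 \sF'\subseteq\sR|_{V_0}.
\end{equation}

We now remove two small sets. Take a maximal disjoint Borel family of finite
subsets of classes which violate (3), and let $V_1$ be its union. Then
$\epsilon\,m(V_1)\le\delta$ by~\eqref{e:thin}, and (3) holds on
$V_0\setminus V_1$.

Let $V_2$ be the set of $x$ for which some $P(x,y)$ exceeds $\epsilon$, and
choose such a point $y=f(x)$ in a Borel way. The map $f$ is finite-to-one and
has no fixed points. Some finite Borel partition of $V_0$ separates $x$ from
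$f(x)$ on a subset of $V_2$ of measure at least $\frac45m(V_2)$. Averaging over
the unions of its pieces, we find a set $W$ for which
$\{x\in V_2\cap W\mid f(x)\notin W\}$ has measure at least $m(V_2)/5$. The
pairs $(x,f(x))$ with $x$ in this set generate a finite relation. Hence
$\epsilon\,m(V_2)/5\le\delta$.

Restrict $m$ and $P$ to $V=V_0\setminus(V_1\cup V_2)$. Then $P\le\epsilon$,
conditions (1) and (3) hold, and the remaining mass is at least
$1/2-\delta-12\delta/\epsilon>1/3$.

It remains to arrange (4). In case~II, use $2^d$ of the disjoint copies of $X$
to define $\Omega_x$, where $d$ is the number of neighbors of $x$. Identify
$\Omega_x$ with $\{0,1\}^d$ and give it the product measure with the required
marginals. In case~I the function $P$ is symmetric, so we need $s_{xy}=1/2$.
By~\eqref{e:room}, $V_0$ has $N$ disjoint copies, which give disjoint sets
$\Omega_x$ of size $N$. Identify $\Omega_x$ with a vector space over the field
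of two elements, with uniform measure. As $x$ has fewer than $N$ neighbors, we
can take the $S_{xy}$ to be the kernels of distinct non-zero linear
functionals. A Borel enumeration of the neighbors makes these choices Borel.
\end{proof}

\section{The Distance Formula -- Part II}\label{s:df2}

In this section $\sA$ is separable and $\sD=C_0(X)$ is regular in $\sA$.

\begin{theorem}\label{t:converse}
Let $\sR$ be the orbit relation. The following statements are equivalent:
\begin{enumerate}
\item $\sR$ is measure hyperfinite.
\item $\dist(a,\sB)=\beta(a,\sB)$ for every bimodule $\sB$ and every $a\in\sA$.
\item For each bimodule $\sB$ there is a constant $C$ such that
 $\dist(a,\sB)\le C\beta(a,\sB)$ for all $a\in\sA$.
\item In every separable regular inclusion $\sD\subseteq\sA_1$ with orbit
 relation $\sR$, each bimodule is determined by its fibers.
\end{enumerate}
\end{theorem}

The proof rests on an interpolation lemma and on a construction which converts
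a sparse kernel into a bimodule.

\begin{lemma}\label{l:interp}
Let $K\subseteq X\times X$ be a finite disjoint union of compact sets $K^i$.
Suppose that $n_i$ lies in a slice and that $p_vn_ip_w\ne0$ for $(v,w)\in K^i$.
On $K^i$, put $u(v,w)=p_vn_ip_w/\|p_vn_ip_w\|$.
\begin{enumerate}
\item A function $t\colon K\to\bbC$ is continuous if, and only if, there is
 $a\in\sA$ with $p_vap_w=t(v,w)u(v,w)$ on $K$.
\item If $(x,y)\notin K$ and $a\in\sA$, there is $b\in\sA$ with
 $p_xbp_y=p_xap_y$ and $p_vbp_w=0$ on $K$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $t$ be continuous. On $K^i$ the point $w$ determines $v$, so Tietze's
theorem gives $d_i\in\sD$ with $p_vn_id_ip_w=t(v,w)u(v,w)$ on $K^i$. Choose
finitely many $f_l\in C_c(X)$ with sum $1$ on both coordinate projections of
$K$, such that no rectangle $\supp f_l\times\supp f_{l'}$ meets two of the
$K^i$. Let $a$ be the sum of the elements $f_ln_id_if_{l'}$ for which this
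rectangle meets $K^i$.

Conversely, for $c\in\sA$, the norm $\|p_vcp_w\|$ is the infimum of $\|fcg\|$
over positive contractions $f,g\in\sD$ equal to $1$ near $v$ and $w$
respectively. It is therefore upper semicontinuous in $(v,w)$. If $t$ comes
from an element of $\sA$, then so does $t-\zeta$ for each $\zeta\in\bbC$. Thus
every $|t-\zeta|$ is upper semicontinuous, and $t$ is continuous.

For (2), take $b=fag$, where $f(x)=g(y)=1$ and $\supp f\times\supp g$ misses
$K$.
\end{proof}

\begin{lemma}\label{l:gap}
Let $O\subseteq X$ be open, and suppose that $\sR|_O$ has an $\epsilon$-sparse
kernel. Then there are $a\in C_0(O)\sA C_0(O)$ and a bimodule $\sB$ with
\[
 \beta(a,\sB)\le3\sqrt\epsilon\quad\text{and}\quad\dist(a,\sB)\ge1/7 .
\]
Moreover, $\sB$ contains every $b$ such that $p_vbp_w=0$ for all $v,w\in O$.
\end{lemma}

\begin{proof}
Fix a sequence of elements of slices with dense span. For $(x,y)\in\sR$, take
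the first term $n$ with $p_xnp_y\ne0$, and put
$u_0(x,y)=p_xnp_y/\|p_xnp_y\|$. For a real function $f$ on $\Omega_x$, put
\[
 \hat f=\sum_{v\in\Omega_x}f(v)\pi_x(v)^{1/2}u_0(v,x)\in\sA^{**}.
\]
Then $\hat f^*\hat g=(\int fg\,d\pi_x)p_x$ for functions on the same
$\Omega_x$, and $\hat f^*\hat g=0$ for functions on different sets $\Omega_x$.
For neighbors $x,y$ and $(v,w)\in\Omega_x\times\Omega_y$, put
$u(v,w)=u_0(v,x)u_0(x,y)u_0(w,y)^*$. For $f$ on $\Omega_x$ and $g$ on
$\Omega_y$, write
\[
 f\otimes g=\hat f\,u_0(x,y)\,\hat g^*
 =\sum_{v,w}f(v)g(w)\bigl(\pi_x(v)\pi_y(w)\bigr)^{1/2}u(v,w).
\]

Let $\one_x$ be the constant function $1$ on $\Omega_x$, and put
\[
 \sigma_{xy}=\sqrt{s_{xy}(1-s_{xy})},\qquad
 \eta_{xy}=(1_{S_{xy}}-s_{xy})/\sigma_{xy}.
\]
For fixed $x$, the functions $\one_x$ and $\eta_{xy}$ are orthonormal, by
pairwise independence. When a pair $(x,y)$ is understood, we write
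$P,S,s,\sigma,\eta$ for the data of $(x,y)$ and $P',S',s',\sigma',\eta'$ for
those of $(y,x)$. With $Q=\max\{P,P'\}$, we have
\begin{equation}\label{e:sigma}
 2\sigma\sqrt Q=\sqrt P,\qquad2\sigma'\sqrt Q=\sqrt{P'},\qquad
 \max\{s,s'\}=\tfrac12 .
\end{equation}

Enumerate each $\Omega_x$ in a Borel way. By Lusin's theorem there is a compact
set $K_0$ of pairs of neighbors, with $\nu(K_0)\ge1/4$, on which the following
depend continuously on $(x,y)$: the numbers $P$ and $P'$; the sizes of
$\Omega_x$ and $\Omega_y$; their enumerated points and the masses of these
points; the index sets of $S$ and $S'$; and the indices of the terms used to
define $u_0(v,x)$, $u_0(x,y)$ and $u_0(w,y)$. Put
\[
 K=\bigcup_{(x,y)\in K_0}\Omega_x\times\Omega_y,\qquad
 K_1=\{(v,w)\in K\mid 1_S(v)\ne1_{S'}(w)\}.
\]
A point $(v,w)\in K$ determines $(x,y)$. Fixing the discrete data, and the
positions of $v$ and $w$ in the enumerations, divides $K$ into finitely many
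disjoint compact pieces, each homeomorphic to a clopen subset of $K_0$.
Lemma~\ref{l:interp} applies to these pieces and to $u$, and $K_1$ is a union
of pieces. Define
\[
 \sB=\{b\in\sA\mid p_vbp_w\in\bbC u(v,w)\text{ on }K,\
 p_vbp_w=0\text{ on }K_1\}.
\]
This is a bimodule. By Lemma~\ref{l:interp}, its fiber at $(v,w)$ is $0$ on
$K_1$, is $\bbC u(v,w)$ on $K\setminus K_1$, and is $[p_v\sA p_w]$ off $K$. The
same lemma gives $a\in\sA$ with
\[
 p_{\Omega_x}\,a\,p_{\Omega_y}=\sqrt P\;\one_x\otimes\eta'
 \quad\text{for all }(x,y)\in K_0 .
\]
Since $K$ is a compact subset of $O\times O$, we may take
$a\in C_0(O)\sA C_0(O)$.

\emph{The upper bound.} Let $F\subseteq X$ be finite. Enlarging $F$, we may
assume that it contains every $\Omega_x$ which it meets. Let $F_0$ be the set
of these $x$. By repeated use of Definition~\ref{d:sparse}(3), order $F_0$ so
that $\sum_{y>x}P(x,y)\le\epsilon$ for each $x\in F_0$. For $(x,y)\in K_0$ with
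$x,y\in F_0$, put
\[
 T_{xy}=\begin{cases}
 \sqrt P\;\one_x\otimes\eta',&x<y,\\
 -\sqrt{P'}\;\eta\otimes\one_y-2\sqrt Q\,(1-s-s')\,\eta\otimes\eta',&x>y.
 \end{cases}
\]
Substituting $1_S=s+\sigma\eta$ and $1_{S'}=s'+\sigma'\eta'$ shows that
\begin{multline*}
 \sigma\,\one_x\otimes\eta'+\sigma'\,\eta\otimes\one_y
 +(1-s-s')\,\eta\otimes\eta'\\
 =\sigma\sigma'\left(\frac{1_S\otimes1_{S'}}{ss'}
 -\frac{(1-1_S)\otimes(1-1_{S'})}{(1-s)(1-s')}\right).
\end{multline*}
The right side vanishes on $K_1$. Multiplying by $2\sqrt Q$ and
using~\eqref{e:sigma}, we see that each $T_{xy}$ agrees on $K_1$ with the
corresponding block of $a$. By~\eqref{e:entries},
$p_Fap_F-\sum T_{xy}\in[p_F\sB p_F]$.

Write $\sum T_{xy}=T_1+T_2+T_3$, collecting the terms $\one_x\otimes\eta'$,
$\eta\otimes\one_y$ and $\eta\otimes\eta'$ respectively. The orthogonality
relations give
\[
 T_1T_1^*\le\sum_x\sum_{y>x}P(x,y)\,\hat\one_x\hat\one_x^*\le\epsilon,\qquad
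 T_2^*T_2\le\sum_y\sum_{x>y}P(y,x)\,\hat\one_y\hat\one_y^*\le\epsilon .
\]
The partial isometries $\eta\otimes\eta'$ have orthogonal initial projections
and orthogonal final projections. Their coefficients have modulus at most
$\sqrt Q\le\sqrt\epsilon$, so $\|T_3\|\le\sqrt\epsilon$. Hence
$\beta(a,\sB)\le3\sqrt\epsilon$.

\emph{The lower bound.} Let $T\in a+\sB$. On $K$ we have
$p_vTp_w=t(v,w)u(v,w)$, with $t$ continuous. For $(x,y)\in K_0$ it follows that
$\hat f^*T\hat g=t[f,g]\,u_0(x,y)$, where
\[
 t[f,g]=\sum_{v,w}f(v)g(w)\bigl(\pi_x(v)\pi_y(w)\bigr)^{1/2}t(v,w).
\]
Define Borel functions on $K_0$ by $r=t[\one_x,\eta']$, $c=t[\eta,\one_y]$ and
$d=t[\one_x,\one_y]$, and extend them by zero. For fixed $x$, the partial
isometries $\hat\eta_{yx}$ have orthogonal ranges, so
\[
 \sum_y|r(x,y)|^2p_x
 =\hat\one_x^*T\Bigl(\sum_{y:(x,y)\in K_0}\hat\eta_{yx}\hat\eta_{yx}^*\Bigr)
 T^*\hat\one_x\le\|T\|^2p_x .
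\]
In the same way, each of $\sum_y|d(x,y)|^2$, $\sum_x|c(x,y)|^2$ and
$\sum_x|d(x,y)|^2$ is at most $\|T\|^2$.

The number $t[\one_x,1_{S'}]-t[1_S,\one_y]$ depends only on $t|_{K_1}$, so it
is the same for $T$ as for $a$. Therefore
\[
 \sigma'r-\sigma c+(s'-s)d=\sigma'\sqrt P\quad\text{on }K_0 .
\]
By~\eqref{e:sigma}, the right side equals both $\sigma\sqrt{P'}$ and
$\frac12\min\{P,P'\}^{1/2}$. Divide by it, and use $|s'-s|\le1/2$ and the
Cauchy--Schwarz inequality, to obtain
\[
 \frac13\le\frac{|r|^2+|d|^2}{P}+\frac{|c|^2+|d|^2}{P'}\quad\text{on }K_0 .
\]
Integrate over $K_0$ with respect to $\nu$. The first term contributes at most
$2\|T\|^2$ by the definition of $\nu$. So does the second, by the symmetry of
$\nu$. Thus $1/12\le4\|T\|^2$, and $\|T\|\ge1/7$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:converse}]
Theorem~\ref{t:main} and Proposition~\ref{p:examples}(3) show that (1) implies
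(2) and (4). Trivially (2) implies (3).

Suppose that (1) fails. Then $\sR$ is not hyperfinite for some ergodic
quasi-invariant probability measure $\mu$. (This follows from ergodic
decomposition: hyperfiniteness is equivalent to injectivity of the associated
von Neumann algebra~\cite{CFW}, and injectivity passes to direct
integrals~\cite{Co}.) As $\mu$ is non-atomic, there are disjoint open sets
$O_2,O_3,\dots$ of positive measure. Each $\sR|_{O_j}$ is ergodic, and it is
not hyperfinite because the saturation of $O_j$ is conull.
Proposition~\ref{p:sparse} and Lemma~\ref{l:gap}, with $\epsilon=j^{-2}$, give
$a_j$ and $\sB_j$.

Put $\sB=\bigcap\sB_j$. Since $C_0(O_j)\sB_jC_0(O_j)\subseteq\sB$, the
bimodules $\sB$ and $\sB_j$ have the same fibers on $O_j\times O_j$. Off this
set, $p_va_jp_w=0$. By~\eqref{e:entries},
\[
 \beta(a_j,\sB)\le\beta(a_j,\sB_j)\le3/j,\qquad
 \dist(a_j,\sB)\ge\dist(a_j,\sB_j)\ge1/7 .
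\]
So (3) fails.

Finally, we show that (4) implies (2). Given $a$ and $\sB$, take $Y_1,Y_2$ as
in Lemma~\ref{l:separate}. Let $\sA_1\subseteq B(\sH)$ be generated by $\sA$
and the spaces $(2Y_i-1)\sD$. These spaces are slices which act trivially on
$X$, so $\sD\subseteq\sA_1$ is a separable regular inclusion with orbit
relation $\sR$. The projection $z=\sum_xp_x$ is central in $\sA_1^{**}$. By
(4), applied to the zero bimodule, $c\mapsto zc$ is injective on $\sA_1$ and
hence isometric. The $Y_i$ are multipliers of $\sA_1$ which commute with $\sD$.
Therefore
\[
 \dist(a,\sB)=\|zY_1aY_2\|=\sup_F\|Y_1p_Fap_FY_2\|\le\beta(a,\sB). \qedhere
\]
\end{proof}

The kernel of $c\mapsto zc$ is the opaque ideal of~\cite{EP}. Exel, Pitts and
Zarikian~\cite{EPZ} showed that this ideal can be non-zero. The last paragraph
of the proof shows that it is non-zero for some inclusion over every orbit
relation which is not measure hyperfinite.

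\begin{corollary}
Let $\sG$ be a second countable principal Hausdorff \'etale groupoid. The
formula~\eqref{e:main} holds for all $C_0(\sG^0)$-bimodules in $C^*_r(\sG)$ if,
and only if, $\sG$ is amenable. If $\sG$ is not amenable, some bimodule
violates it with every constant.
\end{corollary}

\begin{proof}
The orbit relation is $\sG$ itself. Amenability of $\sG$ is equivalent to
amenability for each quasi-invariant measure~\cite[Theorem~3.3.7]{ADR}, and so
to measure hyperfiniteness~\cite{CFW}.
\end{proof}

For example, let the free group on two generators act freely on the Cantor set,
preserving a probability measure. Every bimodule in the reduced crossed product
is determined by its spectrum~\cite[Theorem~5.7]{BEFPR}, yet some bimodule
satisfies no distance estimate.

\section{Non-abelian Subalgebras}\label{s:nonabelian}

We close by testing the two hypotheses of Theorem~\ref{t:main}. Nuclearity is
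exactly the right condition on $\sD$.

\begin{proposition}
If $\sD$ is not nuclear, there is an amenable regular inclusion
$\sD\subseteq\sA$ in which the zero bimodule is not determined by its fibers.
\end{proposition}

\begin{proof}
Choose a unital \cstar algebra $C$ for which the map from
$\sA=\sD\otimes_{\max}C$ onto $\sD\otimes_{\min}C$ has a non-zero kernel. The
slices $\sD\otimes u$, with $u$ unitary, span a dense subspace, and
$e(\sD,\sD\otimes u)=1$. So Definition~\ref{d:amen} holds with the single slice
$M_1=\sD$. On the range of the supremum of the minimal projections of
$\sD^{**}$, the algebra $\sA$ acts by a direct sum of representations
$\pi\otimes\tau$ with $\pi$ irreducible. These factor through the minimal
tensor product, so $paq=0$ for all $a$ in the kernel and all minimal $p,q$.
\end{proof}

On the other hand, Theorem~\ref{t:converse} does not extend to non-abelian
$\sD$ with amenability in place of measure hyperfiniteness. We use the theorem
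of Cameron and Smith~\cite{CS}: if a discrete group $\Gamma$ with the
approximation property acts outerly on a unital simple \cstar algebra $\sD$,
then each bimodule in $\sD\rtimes_r\Gamma$ is the closed span of some of the
spaces $\sD u_t$, where the $u_t$ are the canonical unitaries.

\begin{proposition}
There is a non-amenable regular inclusion of a UHF algebra for
which~\eqref{e:main} holds for all bimodules.
\end{proposition}

\begin{proof}
Let $\Gamma\subseteq SU(2)$ be free on two generators; it has the approximation
property~\cite{BO}. Put $v_t=1\oplus t\in M_3$. Let $\Gamma$ act on
$\sD=\bigotimes_1^\infty M_3$ by $\alpha_t=\bigotimes\Ad v_t$, and put
$\sA=\sD\rtimes_r\Gamma$.

Suppose that $t\ne e$ and that both $c$ and $cu_t$ lie in $\sC=C^*(\sD,\sD')$.
Choose $d\in M_3$ with $v_tdv_t^*\ne d$, and let $d_n$ be its copy in the $n$th
factor. The sequence $(d_n)$ asymptotically commutes with $\sC$, so
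$\|c(\alpha_t(d_n)-d_n)\|\to0$. But $c$ can be approximated by elements which
commute with all but finitely many factors, so the limit is also
$\|c\|\,\|v_tdv_t^*-d\|$. Hence $c=0$. It follows that the action is outer and
that $e(\sD u_s,\sD u_t)=0$ for $s\ne t$.

By the Cameron--Smith theorem, the non-zero slices are the $\sD u_t$. Suppose
that Definition~\ref{d:amen} holds, and apply it to the invariant normal state
$\omega$ given by the trace of $\sD$. The function
$\phi(s)=\sum\{\omega(g_i)\mid M_i=\sD u_s\}$ has sum at most $1$, and
$\sum_s\min\{\phi(s),\phi(t^{-1}s)\}>1-\epsilon$ whenever $\sD u_t\in\sL_0$.
This would make $\Gamma$ amenable. So the inclusion is not amenable.

Let $q\in M_3$ be the projection onto the first basis vector. Applying the
corresponding state to each factor after the $n$th gives an equivariant
conditional expectation $E_n$ on $\sD$. It extends to a unital completely
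positive map on $\sA$ with $E_n(du_t)=E_n(d)u_t$. These maps converge pointwise
to the identity, and they preserve every bimodule by the Cameron--Smith
theorem. Let $p_n\in\sD^{**}$ be the infimum of the copies of $q$ in the
factors after the $n$th. It has finite rank, since $p_n\sD p_n$ is finite
dimensional, and $E_n^{**}(p_n)=1$. Thus $\|E_n(a-b)\|\le\|p_n(a-b)p_n\|$ for
$b\in\sB$, and so $\dist(E_n(a),\sB)\le\beta(a,\sB)$. Now let $n\to\infty$.
\end{proof}

We do not know a necessary and sufficient condition for~\eqref{e:main} to hold
in a given inclusion with $\sD$ non-abelian.

\end{document}
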